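\documentclass{article}
\usepackage{amsmath,amssymb}
\def\cl{{\cal L}}
\def\ka{\kappa}
\def\ep{\epsilon}
\def\si{\sigma}
\def\mn{{\mu\nu}}
\def\dv{\mathop{\rm div}}
\def\eq#1{Eq.~(\ref{#1})}

\begin{document}

\title{The sharp limit to dark matter mimicking by a non-minimal coupling between matter and curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much dark matter can be mimicked by a non-minimal coupling between matter and curvature, without choosing a form for the coupling. For isolated, stationary weak-field solutions of any shape, the kinetic energy $K$ and the Newtonian potential energy $W$ of matter obey $2K\le\frac85|W|$, up to a post-Newtonian remainder that is uniform in the coupling. This requires one inequality on the curvature term of the action, which holds for the power-law models fitted to galaxies and clusters and cannot be dropped. The constant $8/5$ is optimal: it is approached by exact relativistic solutions of a single model, whose Newtonian limit is a linearly stable Plummer sphere. Consequences for outer rotation curves and for gravitational lensing are also derived.
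\end{abstract}

\section{Introduction}

Stars and gas in galaxies and clusters move faster than their own Newtonian attraction allows. This is usually ascribed to dark matter \cite{DM}, but it could also signal a failure of General Relativity (GR). A modified theory of gravity usually contains free functions, so a successful or unsuccessful fit says little about the theory itself. It is more informative to know the largest effect that any choice of these functions can produce.

In $f(R)$ theories \cite{felice}, the extra scalar degree of freedom strengthens gravity by a factor $4/3$ when it is unscreened, and the resulting gap between dynamical and lensing masses has been studied in detail \cite{Schmidt}. There is much more freedom if the curvature also couples to the matter Lagrangian density $\cl$ \cite{BBHL},
\begin{equation}\label{action}
S=\int\left[\ka f_1(R)+f_2(R)\cl\right]\sqrt{-g}\,d^4x~,
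\end{equation}
since matter then feels an extra force governed by the arbitrary function $f_2$.

A central claim of the review by Bertolami and P\'aramos \cite{review} is that power laws $f_2=1+(R/R_n)^n$ can replace dark matter. The exponents are $n=-1$ and $-1/3$ for galaxies \cite{mimic}, and $n=1/5$ for clusters \cite{clusters}. Later studies reconstructed couplings from rotation curves \cite{Harko} and related visible to mimicked profiles \cite{profiles}.

The work closest to the present one is that of Bertolami and Gomes \cite{Gomes}. Assuming that the potential of the extra force obeys a Poisson equation, they obtained a virial theorem $2K+W+U_{\rm NMC}=0$, and found that the cluster Abell 586 requires $U_{\rm NMC}/W\approx7$. Other generalized virial theorems are found in Ref.~\cite{BHL} and in the recent Refs.~\cite{LI,unified}. To our knowledge, no bound valid for all $f_2$ has been given.

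This work derives such a bound from the full field equations,
\[
2K\le\tfrac85|W|~,\qquad\hbox{that is,}\qquad U_{\rm NMC}/W\le\tfrac35~,
\]
under the conditions stated in Sections \ref{sec:model} and \ref{sec:virial}. Sections \ref{sec:exact} and \ref{sec:stability} show that the constant cannot be lowered, even among stable systems. Sections \ref{sec:gal} and \ref{sec:clusters} apply the results to galaxies and clusters. The coupling can therefore exceed the $4/3$ of $f(R)$ theories, but falls well short of the effect claimed in Ref.~\cite{review}.

\section{The model}\label{sec:model}

One sets $c=1$ and assumes $f_2>0$ and $f_1(0)=0$. With $F_i\equiv f_i'(R)$, it is convenient to define
\begin{equation}
\psi=F_1+\frac{F_2\cl}{\ka}~,\qquad \tau_\mn=f_2T_\mn~,\qquad \Pi=\ka(\psi R-f_1)~,
\end{equation}
where terms containing $\cl$ or $T_\mn$ vanish in vacuum. The field equations \cite{BBHL} and their trace are then
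\begin{align}
\psi G_\mn&=(\nabla_\mu\nabla_\nu-g_\mn\Box)\psi+\frac{\tau_\mn-\Pi g_\mn}{2\ka}~,\label{field}\\
\psi R-2f_1+3\Box\psi&=\frac{\tau}{2\ka}~.\label{trace}
\end{align}
In terms of the conformal metric $\tilde g_\mn=\psi g_\mn$, \eq{field} is equivalent to
\begin{equation}\label{einstein}
\tilde G_\mn=\frac32\left[\partial_\mu\ln\psi\,\partial_\nu\ln\psi-\frac12\tilde g_\mn(\tilde\nabla\ln\psi)^2\right]+\frac{\tau_\mn-\Pi g_\mn}{2\ka\psi}~.
\end{equation}

\subsection{Non-conservation of energy-momentum}

The divergence of \eq{field} gives
\begin{equation}\label{cons}
\nabla^\mu\tau_\mn=\nabla_\nu\Pi-\ka R\,\nabla_\nu\psi~.
\end{equation}
The right-hand side equals $\cl\nabla_\nu f_2$, so this is the usual non-conservation law. Written as above, however, it contains the coupling only through $\tau_\mn$ and $\psi$. This is what allows all couplings to be treated at once.

For a perfect fluid with $\cl=-\rho$ \cite{fluid}, the choice made in Ref.~\cite{review}, \eq{cons} yields
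\begin{equation}\label{euler}
u^\nu\nabla_\nu u^\mu=-(g^\mn+u^\mu u^\nu)\left[\frac{\nabla_\nu p}{\rho+p}+\nabla_\nu\ln f_2\right]~,
\end{equation}
so that $\ln f_2$ is the potential of the extra force.

\subsection{Isolated weak-field systems}

Consider a solution on $\mathbb R\times\mathbb R^3$ that does not depend on $t$, and let $r=|{\bf x}|$. No spatial symmetry is assumed, and rotation is allowed. The metric and $\psi$ need only have locally bounded second derivatives, since \eq{cons} is used in weak form.

The system is called \emph{isolated} if $R$, $\cl$, $\rho$ and $f_2\rho$ vanish at infinity, while $\psi$ tends to a constant $\psi_\infty>0$. The rescaling $\ka\to\ka\psi_\infty$, $f_1\to f_1/\psi_\infty$ leaves the action unchanged and sets $\psi_\infty=1$. With this normalization, one defines $G=1/16\pi\ka$ and
\begin{equation}
g_{00}=-e^{2\Phi}~,\qquad\varphi=\psi-1~,\qquad Q=f_1(R)-R~,\qquad\si=\tau^{00}~,
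\end{equation}
so that $\Pi=\ka(\varphi R-Q)$.

Let $\ell$ be a length, $\ep$ a small number and $w=\ell/(\ell+r)$. The solution is called \emph{weak-field} if it has the usual post-Newtonian ordering,
\begin{gather}
|g_\mn-\eta_\mn|+r|\partial g_\mn|+|\varphi|+r|\partial\varphi|\le\ep w~,\qquad |g_{0i}|+r|\partial g_{0i}|\le\ep^{3/2}w~,\label{weak}\\
\si\ge0~,\qquad|\tau^{0i}|\le\ep^{1/2}\si~,\qquad|\tau^{ij}|\le\ep\si~,\label{slow}
\end{gather}
with $\tau^{ij}$ positive semi-definite and $M=\int\si$ finite. No bound is placed on second derivatives, so $R$ may be far from its GR value, or oscillate rapidly in space.

Below, integrals use the flat measure $d^3x$, $\nabla$ is the flat gradient and $\|\cdot\|$ is the $L^2$ norm. The constants $C$, and those implied by $O(\cdot)$, depend neither on the solution nor on $f_1$, $f_2$ and $\cl$, unless stated otherwise.

The kinetic energy (ordered and random) and the Newtonian potential energy are
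\begin{equation}
K=\frac12\int\tau^{ii}~,\qquad W=-\frac G2\iint\frac{\si({\bf x})\si({\bf y})}{|{\bf x}-{\bf y}|}~.
\end{equation}
Newtonian gravity gives $2K=|W|$, so $2K/|W|$ is the ratio of the virial mass to the actual one.

For a fluid, $\si=f_2\rho\,[1+O(\ep)]$. If $\cl=-\rho$, and the accelerations and $\nabla p/\rho$ are of order $\ep/\ell$, \eq{euler} shows that $\ln f_2$ changes only by $O(\ep)$ across the matter distribution. Thus $\si$ is the visible density times a constant, which can be absorbed into $G$. This constant is unity in the regime $f_2\approx1$ of Ref.~\cite{review}.

\section{Virial bound}\label{sec:virial}

\subsection{Poisson equations}

Define the error density
\[
e=\ep\left(\frac\si\ka+|Q|\right)+\frac{\ep^2w^2}{r^2}~,
\]
and note that $\int w^2/r^2=4\pi\ell$. \eq{trace} reads $(1-\varphi)R=3\Box\varphi-2Q-\tau/2\ka$, and $\tau=-\si[1+O(\ep)]$. Hence
\begin{equation}\label{R}
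R=\frac{3\Box\varphi}{1-\varphi}+\frac\si{2\ka}-2Q+O(e)~.
\end{equation}

The Killing vector $\xi=\partial_t$ obeys $\frac12\Box(\xi^2)=\nabla_\mu\xi_\nu\nabla^\mu\xi^\nu-R_{00}$. This gives $R_{00}=e^{2\Phi}\Box\Phi+O(\ep^2w^2/r^2)$. Since also $\nabla_0\nabla_0\psi=O(\ep^2w^2/r^2)$, the $00$ component of \eq{field} becomes
\[
\psi\Box\Phi=\Box\varphi-\frac{R+Q}2+\frac\si{2\ka}+O(e)~.
\]
After inserting \eq{R}, the term in $\Box\varphi$ is removed exactly by introducing
\begin{equation}\label{defU}
U=\Phi+\int_0^\varphi\frac{1+2y}{2(1-y^2)}\,dy=\Phi+\frac\varphi2+O(\varphi^2)~,
\end{equation}
which obeys
\begin{equation}\label{U}
\Box U=\frac\si{4\ka}+\frac Q2+O(e)~.
\end{equation}

\subsection{Virial identity}

The spatial components of \eq{cons} are
\[
\frac{\partial_j(\sqrt{-g}\,\tau^j{}_i)}{\sqrt{-g}}-\frac12\tau^{\alpha\beta}\partial_ig_{\alpha\beta}=\partial_i\Pi-\ka R\,\partial_i\varphi~.
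\]
Multiplying by a Lipschitz vector field $X^i$, integrating, and using Eqs.~(\ref{weak}) and (\ref{slow}), one finds
\begin{equation}\label{master}
\begin{split}
\int\tau^{ij}\partial_jX^i={}&\int\left[\Pi\dv X+\ka R\,X\cdot\nabla\varphi+\si X\cdot\nabla\Phi\right]\\
&+O\left(\ep^2\int\si w\left[|\partial X|+\frac{|X|}r\right]\right)~.
\end{split}
\end{equation}

One now assumes that $Q\ge0$ at every point. Before the rescaling, this reads
\begin{equation}\label{hyp}
f_1(R)\ge\psi_\infty R~.
\end{equation}
Integrate $\sqrt{-g}$ times \eq{U} over a large ball. The flux of $U$ is $O(\ep\ell)$, so that
\begin{equation}\label{mass}
M+\ka\int Q\le C\ka\ep\ell~.
\end{equation}
It follows that the product of $\ka e$ or $\ka Q$ with any $O(\ep)$ function has an integral of order
\[
{\cal E}=\ka\ep^3\ell+\ep\ka\int Q~.
\]

Fields $X$ of linear growth are handled with a smooth cutoff at $r\sim\Lambda\to\infty$. After the integrations by parts below, the terms with derivatives of the cutoff are bounded by the tails of $\int\si$, $\int Q$ and $\int w^2/r^2$, and hence vanish in the limit.

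Let $f$ and $h$ stand for $U$ or $\varphi$, and let $a=1$ or $a=(1-\varphi)^{-1}$. Then $a\Box f=\partial_i(A^{ij}\partial_jf)+O(\ep^2w^2/r^2)$, where $A^{ij}=ag^{ij}$ satisfies $|A^{ij}-\delta^{ij}|+r|\partial A^{ij}|\le C\ep w$. Integration by parts gives
\begin{align}
\int a\,h\Box f&=-\int\nabla h\cdot\nabla f+O(\ep^3\ell)~,\label{ibp1}\\
\int a\,({\bf x}\cdot\nabla f)\Box f&=\frac12\int(A^{ij}+{\bf x}\cdot\nabla A^{ij})\partial_if\partial_jf+O(\ep^3\ell)\nonumber\\
&=\frac12\|\nabla f\|^2+O(\ep^3\ell)~.\label{ibp2}
\end{align}
The second relation is the scaling identity of Derrick and Pohozaev \cite{Derrick,Pohozaev}.

Taking $X={\bf x}$ in \eq{master}, one has
\[
2K=\int\si\,{\bf x}\cdot\nabla\Phi+\ka\int R\,(3\varphi+{\bf x}\cdot\nabla\varphi)-3\ka\int Q+O({\cal E})~.
\]
The first integral follows from Eqs.~(\ref{defU}), (\ref{U}) and (\ref{ibp2}), and the second from Eqs.~(\ref{R}), (\ref{ibp1}) and (\ref{ibp2}):
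\begin{align*}
\int\si\,{\bf x}\cdot\nabla\Phi&=2\ka\|\nabla U\|^2-\frac12\int\si\,{\bf x}\cdot\nabla\varphi+O({\cal E})~,\\
\ka\int R\,(3\varphi+{\bf x}\cdot\nabla\varphi)&=\frac12\int\si\,(3\varphi+{\bf x}\cdot\nabla\varphi)-\frac{15}2\ka\|\nabla\varphi\|^2+O({\cal E})~.
\end{align*}
The terms in $\si\,{\bf x}\cdot\nabla\varphi$ cancel, leaving
\begin{equation}\label{virial1}
2K=2\ka\|\nabla U\|^2+\frac32\int\si\varphi-\frac{15}2\ka\|\nabla\varphi\|^2-3\ka\int Q+O({\cal E})~.
\end{equation}
Whatever the coupling does to $\varphi$, the gain is linear in this field and the cost is quadratic. Eqs.~(\ref{U}) and (\ref{ibp1}) give $\int\si\varphi=-4\ka\int\nabla U\cdot\nabla\varphi+O({\cal E})$, so one may complete the square:
\begin{equation}\label{virial2}
2K+\frac{15}2\ka\left\|\nabla\left(\varphi+\tfrac25U\right)\right\|^2+3\ka\int Q=\frac{16}5\ka\|\nabla U\|^2+O({\cal E})~.
\end{equation}

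It remains to compare $U$ with the Newtonian potential $U_N$ of $\si$. One has $\si=4\ka\nabla^2U_N$ and $|W|=2\ka\|\nabla U_N\|^2$, which may be assumed finite. Using Eqs.~(\ref{U}) and (\ref{ibp1}) once more,
\[
4\ka\|\nabla U\|^2+O({\cal E})=-\int\si U=4\ka\int\nabla U_N\cdot\nabla U\le|W|+2\ka\|\nabla U\|^2~,
\]
so that
\begin{equation}\label{UW}
2\ka\|\nabla U\|^2\le|W|+O({\cal E})~.
\end{equation}
For small $\ep$, the term $\ep\ka\int Q$ in ${\cal E}$ is absorbed by the left-hand side of \eq{virial2}. This proves the main result.

\medskip\noindent{\it There are absolute constants $\ep_0$ and $C$ such that, for any $f_1$, $f_2$ and $\cl$, every isolated stationary weak-field solution with $\ep\le\ep_0$ that satisfies \eq{hyp} obeys}
\begin{equation}\label{bound}
\boxed{~2K\le\frac85|W|+C\,\frac{\ep^3\ell}G~}
\end{equation}

For a system of size $\ell$ with $GM/\ell\sim\ep$, the remainder is of relative order $\ep$.

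\subsection{Models covered}\label{sec:covered}

Condition (\ref{hyp}) holds in each of the following cases, which are stated before the rescaling.

\begin{itemize}
\item[(i)] {\it $f_1$ is convex, $f_2$ is arbitrary, and $F_2\cl\to0$ at infinity.}

Here $\psi_\infty=F_1(0)$, and \eq{hyp} says that $f_1$ lies above its tangent at $R=0$. This covers every coupling if matter occupies a bounded region, and every isolated system if $F_2$ is bounded near $R=0$.

\item[(ii)] {\it $\cl=-\rho$, $f_1$ is convex and $f_2$ is concave, on an interval whose closure contains the values of $R$.}

This ensures the Dolgov--Kawasaki condition $F_1'+F_2'\cl/\ka\ge0$ \cite{DK,BS} at all densities. For any point $y$, the function $R\mapsto f_1(R)-f_2(R)\rho(y)/\ka$ is convex, with slope $\psi(y)$ at $R(y)$. It therefore lies above the corresponding tangent, and letting $y\to\infty$ gives \eq{hyp}. This covers the cluster model $n=1/5$.

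\item[(iii)] {\it $\cl=-\rho$, $f_1=R$, and $-RF_2/f_2$ tends to a limit $\nu>C\ep$ as $R\to0$.}

It suffices to show that $\psi_\infty=1$. Suppose not. Then, at large $r$, one has $\rho>0$ and
\[
\Pi=\ka(\psi-1)R=-RF_2\rho~.
\]
Hence $\nu\si/2\le\Pi\le2\nu\si$ and $\ka|R|\le C'\si$, where $C'$ depends on the solution. Apply \eq{master} with $X=(r-r_1){\bf x}/r$ for $r>r_1$ and $X=0$ otherwise. Since $1\le\dv X\le3$ for $r>r_1$,
\[
\frac\nu2\int_{r>r_1}\si\le\left[C\ep+C''w(r_1)\right]\int_{r>r_1}\si~,
\]
with $C''$ independent of $r_1$. For large $r_1$ this forces $\si=0$ beyond $r_1$, a contradiction.

This covers the inverse power laws, for which $\nu=|n|$, and the composite galactic model of Refs.~\cite{review,mimic}, for which $\nu=1$.
\end{itemize}

\section{Exact solutions}\label{sec:exact}

\subsection{Saturation of the bound}

\eq{virial2} suggests looking for solutions with $\varphi$ proportional to $U$. These are obtained here from Buchdahl's relativistic polytrope of index five \cite{Buchdahl64}. The construction shares one function between the lapse and the scalar field, a device known from static vacuum solutions \cite{Buchdahl59}.

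Set $f_1=R$ and $\cl=-\rho$, fix constants $k>0$ and $s<1/3$, and let
\[
u=\frac{u_0}{\sqrt{1+r^2/b^2}}~,\qquad b=\frac{\sqrt3}{ku_0^2}~,\qquad\chi=\ln\frac{1+u}{1-u}~,\qquad\alpha=\frac1{\sqrt{1+3s^2}}~,
\]
so that $\nabla^2u=-k^2u^5$. One takes
\begin{equation}\label{metric}
\psi=e^{2s\alpha\chi}~,\qquad ds^2=\frac1\psi\left[-e^{-2\alpha\chi}dt^2+e^{2\alpha\chi}\gamma_{ij}dx^idx^j\right]~,
\end{equation}
with $\gamma_{ij}=\omega^2\delta_{ij}$ and $\omega=1-u^2$.

The trace-free part of $R_{ij}(\gamma)$ is that of $\omega\,\partial_i\partial_j\omega^{-1}$, and the scalar curvature of $\gamma$ is $-8\omega^{-5/2}\nabla^2\omega^{1/2}$. Since $u^{-2}$ is linear in $r^2$, the tensors $\partial_i\partial_ju$ and $3\partial_iu\,\partial_ju/u$ have the same trace-free part. These facts give
\begin{equation}\label{geom}
\Delta_\gamma\chi=-\frac{2k^2u^5}{\omega^3}~,\qquad R_{ij}(\gamma)=2\partial_i\chi\,\partial_j\chi-\frac{8k^2u^6}{3\omega^3}\gamma_{ij}~.
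\end{equation}

For a static fluid, define $\psi^2\tilde\rho=f_2\rho+\Pi$ and $\psi^2\tilde p=f_2p-\Pi$. Then \eq{einstein} reduces to
\begin{gather*}
-\alpha\Delta_\gamma\chi=e^{2\alpha\chi}\,\frac{\tilde\rho+3\tilde p}{4\ka}~,\\
R_{ij}(\gamma)=2\alpha^2(1+3s^2)\,\partial_i\chi\,\partial_j\chi-e^{2\alpha\chi}\,\frac{\tilde p}\ka\,\gamma_{ij}~.
\end{gather*}
By \eq{geom}, these are solved by $\tilde\rho=8\ka D(\alpha-u)$ and $\tilde p=\frac83\ka Du$, where $D=k^2u^5e^{-2\alpha\chi}/\omega^3$.

The trace of \eq{field} gives $R=\psi[3\tilde\Box\ln\psi+(\tilde\rho-3\tilde p)/2\ka]$, and $\tilde\Box\ln\psi=-4s\alpha D$. Therefore
\begin{equation}\label{sol}
\begin{split}
R&=4\psi D\left[\alpha(1-3s)-2u\right]~,\\
f_2\rho&=8\ka\psi^2D(\alpha-u)-\ka(\psi-1)R~,\\
f_2p&=\tfrac83\ka\psi^2Du+\ka(\psi-1)R~.
\end{split}
\end{equation}

The only remaining condition is $\psi=1-F_2\rho/\ka$, that is,
\begin{equation}\label{recon}
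\frac{d\ln f_2}{du}=-\frac{\ka(\psi-1)}{f_2\rho}\,\frac{dR}{du}=-10s\alpha(1-3s)+O(u)~.
\end{equation}
The right-hand side is a known function of $u$, analytic at $u=0$. Moreover, $R^{1/5}$ is an invertible analytic function of $u$ near $0$. Thus \eq{recon} defines $f_2(R)$ with $f_2(0)=1$, and \eq{sol} defines a barotropic equation of state. The Euler equation follows from \eq{cons}.

Neither the coupling nor the equation of state depends on $u_0$. One therefore has a one-parameter family of exact solutions of a single model. For small $u_0$ they are isolated and weak-field, with $\ell=b$, $\ep\sim u_0$ and $Q=0$.

Up to relative errors of order $u_0$, with constants depending on $s$,
\[
\si=8\ka\alpha k^2u^5~,\qquad U_N=-2\alpha u~,\qquad f_2p=\tfrac83\ka\alpha^2k^2u^6\,(1+6s-15s^2)~,
\]
where $s$ is taken such that the last factor is positive. This is a Plummer sphere \cite{Plummer}. Since $2K\approx3\int f_2p$ and $|W|=-\frac12\int\si U_N$,
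\begin{equation}\label{ratio}
\frac{2K}{|W|}=1+6s-15s^2+O(u_0)=\frac85-15\left(s-\frac15\right)^2+O(u_0)~.
\end{equation}

The remainder in \eq{bound} is $O(u_0|W|)$ along the family. Taking $s=1/5$ and $u_0\to0$, one concludes that {\it the constant $8/5$ cannot be lowered}. The extremal coupling is
\begin{equation}\label{extremal}
f_2=1-\left(\frac R{R_*}\right)^{1/5}+O(R^{2/5})~,
\end{equation}
where $R_*>0$ is fixed by $k$. It has the exponent of the cluster model of Ref.~\cite{review}, but the opposite sign. The sign used there corresponds to $s<0$, for which \eq{ratio} is below unity.

\subsection{Necessity of the hypothesis}\label{sec:necessity}

Take \eq{metric} with $s=0$, which is Buchdahl's GR solution, and let $\rho_B$ and $p_B$ be its density and pressure. The same metric solves \eq{field} with $f_1=R$ and a constant $\psi=1+\delta>1$, provided that
\begin{gather*}
f_2\rho=(1+\delta)\rho_B-\ka\delta R~,\qquad f_2p=(1+\delta)p_B+\ka\delta R~,\\
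\frac{d\ln f_2}{dR}=-\frac{\ka\delta}{f_2\rho}~,
\end{gather*}
where $2\ka R=\rho_B-3p_B$. Here $\psi_\infty R>f_1$, so \eq{hyp} fails.

To leading order, $2K=|W|+\frac32\delta M$ and $|W|=\frac{3\pi}{16}u_0M$. Setting $\delta=Au_0$ and letting $u_0\to0$ gives $2K/|W|\to1+8A/\pi$, which is arbitrarily large. Thus {\it \eq{hyp} cannot be dropped}.

The coupling behaves as $R^{-\delta/(2+\delta)}$ near $R=0$. It is an inverse power law with an exponent of order $\ep$, of the type considered and set aside in Section 3 of Ref.~\cite{mimic}. It holds matter together through the tension $\Pi$, and requires $F_2\rho$ to remain non-zero at infinity. As Section \ref{sec:clusters} shows, it produces no additional lensing.

\section{Stability of the extremal solution}\label{sec:stability}

The coupling (\ref{extremal}) is convex, so it violates the local Dolgov--Kawasaki condition. One should therefore check that the bound is not saturated only by unstable systems. This is done here in the Newtonian limit, for perturbations without symmetry.

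In this limit, the fluid moves in the potential $\Theta=U-\varphi/2+f_2-1$, with
\begin{equation}\label{newton}
\nabla^2U=4\pi G\rho~,\qquad R=8\pi G\rho+3\nabla^2\varphi~,\qquad\varphi=-\frac{F_2\rho}\ka\propto\rho R^{-4/5}~.
\end{equation}
Writing $\theta=-U$, the equilibrium has $\rho\propto\theta^5$ and
\[
\varphi=1-f_2=\tfrac25\theta~,\qquad R=\tfrac25\,8\pi G\rho~,\qquad\Theta=-\tfrac85\theta~,\qquad p=\tfrac4{15}\rho\theta~.
\]

Let $V=4\pi G\rho/\theta=3b^{-2}(1+r^2/b^2)^{-2}$. Stereographic projection maps the problem $-\nabla^2Y=\lambda VY$ to that of the conformal Laplacian on $S^3$ (see, {\it e.g.}, Ref.~\cite{BE}). The eigenvalues are
\[
\lambda=\frac{(2j+1)(2j+3)}3=1,~5,~\frac{35}3,~\dots
\]
The lowest is simple, with eigenfunction $\theta$. The eigenfunctions $Y_m$ form an orthonormal basis for the weight $\rho/\theta$.

Consider first the scalar field on the light-crossing timescale, with $\rho$ frozen. Then $\delta R=-\frac54(R/\varphi)\delta\varphi$, and restoring the time derivative in \eq{newton} gives
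\[
\partial_t^2\delta\varphi=\left(\nabla^2+\tfrac56V\right)\delta\varphi~.
\]
Since $-\nabla^2\ge V$, there is no growing mode.

Next, consider a fluid displacement $\boldsymbol\xi$ with adiabatic index $\Gamma$, so that $\delta\rho=-\dv(\rho\boldsymbol\xi)$. Expand $\delta\rho=(\rho/\theta)\sum c_mY_m$. For a single term $\delta\rho=\rho Y/\theta$, one has $\delta U=-Y/\lambda$. Writing $\delta\varphi=qY$, the last two relations in \eq{newton} give
\[
\frac{\delta R}R=\frac54\left(1-\frac{5q}2\right)\frac Y\theta=\frac52\left(1-\frac{3q\lambda}2\right)\frac Y\theta~,
\]
so that $q=2/(6\lambda-5)$. Also, $\delta f_2=(f_2-1)\delta R/5R=-(1/10-q/4)Y$. Hence
\[
\delta\Theta=-B(\lambda)Y~,\qquad B(\lambda)=\frac1\lambda+\frac1{10}+\frac1{2(6\lambda-5)}~.
\]

This response is symmetric, so the usual variational principle for a gaseous mass \cite{Chandra} applies. For a background with $p\propto\rho^{6/5}$, it states that $\int\rho|\partial_t\boldsymbol\xi|^2+{\cal V}$ is conserved, where
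\begin{align*}
{\cal V}&=\int\left[\left(\Gamma-\tfrac65\right)p(\dv\boldsymbol\xi)^2+\frac{6p}{5\rho^2}\,\delta\rho^2+\delta\rho\,\delta\Theta\right]\\
&=\left(\Gamma-\tfrac65\right)\int p(\dv\boldsymbol\xi)^2+\sum_m\left[\tfrac8{25}-B(\lambda_m)\right]c_m^2~.
\end{align*}
The function $B$ decreases for $\lambda\ge1$, with $B(1)=8/5$ and $B(5)=8/25$. Only the lowest mode therefore contributes a negative term, $-\frac{32}{25}c_0^2$.

Using $\nabla p=\frac85\rho\nabla\theta$ and the Cauchy--Schwarz inequality,
\[
c_0^2=\frac{\left(\int\theta\,\delta\rho\right)^2}{\int\rho\theta}=\frac5{48}\,\frac{\left(\int p\dv\boldsymbol\xi\right)^2}{\int p}\le\frac5{48}\int p(\dv\boldsymbol\xi)^2~.
\]
It follows that
\begin{equation}
{\cal V}\ge\left(\Gamma-\tfrac43\right)\int p(\dv\boldsymbol\xi)^2~.
\end{equation}
Thus {\it the extremal sphere has no exponentially growing modes, radial or non-radial, if $\Gamma\ge4/3$}. This includes a monatomic gas.

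\section{Galactic dark matter mimicking}\label{sec:gal}

For a cold disc in circular motion, $2K=\int\si v^2$ and $|W|=\int\si v_N^2$, where $v_N$ is the Newtonian circular speed. \eq{bound} then limits the mass-weighted root mean square speed to $\sqrt{8/5}\approx1.26$ times its Newtonian value. Low surface brightness galaxies require $v^2/v_N^2$ of several throughout their discs \cite{RAR}. Treated as isolated systems, they cannot be described by any of the models of Section \ref{sec:covered}.

The disagreement with Ref.~\cite{review} can be traced to the identification there of $2\ka R$ with a dark matter density. For $Q=0$, Eqs.~(\ref{R})--(\ref{U}) give, to leading order,
\begin{equation}\label{sign}
\nabla^2\Phi=\frac{16\pi G}3\,\si-\frac R6~,
\end{equation}
a relation familiar from $f(R)$ theories \cite{Schmidt}. At fixed $\si$, an excess of curvature acts in the metric potential as a \emph{negative} density.

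One may still ask whether the extra force can flatten the outer rotation curve, where there is little mass to contribute to $K$. To address this, keep \eq{hyp} and take $X=\zeta(r){\bf x}$ in \eq{master}. Here $\zeta=\Lambda\zeta_1(r/\Lambda)$ is smooth and non-decreasing, equal to $r$ for $r\le\Lambda$ and constant for $r\ge2\Lambda$.

The left-hand side is at least $\int_{r<\Lambda}r\tau^{ii}$. On the right, $-\ka Q\dv X$ is non-positive, while $X\cdot\nabla\Phi$ and $\varphi\dv X+X\cdot\nabla\varphi$ are $O(\ep\ell)$. Using Eqs.~(\ref{R}) and (\ref{mass}), and integrating by parts as before, one obtains
\[
\int_{r<\Lambda}r\tau^{ii}\le-3\ka\int I+C\ka\ep^2\ell^2~,
\]
where
\[
I=\varphi\,\nabla\varphi\cdot\nabla\dv X+\tfrac12|\nabla\varphi|^2\dv X+\partial_jX^i\,\partial_i\varphi\,\partial_j\varphi~.
\]
By \eq{weak}, the region $r>\Lambda$ contributes $O(\ep^2\ell^2)$ to $\int I$. For $r<\Lambda$ one has $\dv X=4r$, and
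\[
I\ge4\left[\varphi\,\partial_r\varphi+r(\partial_r\varphi)^2\right]=\frac4r\left[\partial_r(r\varphi)\right]^2-\frac2{r^2}\,\partial_r(r^2\varphi^2)~.
\]
The first term is non-negative, and the second integrates to $O(\ep^2\ell^2)$. Letting $\Lambda\to\infty$ yields
\begin{equation}\label{moment}
\int r\,\tau^{ii}\le C\,\frac{\ep^2\ell^2}G~.
\end{equation}

The Hernquist profile \cite{Hernquist} used in Ref.~\cite{review} falls off as $r^{-4}$. If $\si$ has this behaviour and the mean square speed tends to a non-zero constant, the integral in \eq{moment} diverges. Thus, in an isolated weak-field system obeying \eq{hyp}, the extra force cannot give such matter an asymptotically flat rotation curve. This statement is asymptotic, and does not exclude a flat portion of finite extent.

\section{Cluster dark matter mimicking}\label{sec:clusters}

The cluster model of Ref.~\cite{review} has $f_1=R$ and $F_2>0$, and obeys \eq{bound} by case (ii). More can be said if $F_2\rho\to0$ at infinity. Then $\varphi=-F_2\rho/\ka\le0$, and Eqs.~(\ref{virial1}) and (\ref{UW}) give
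\[
2K\le|W|+C\ep^3\ell/G~.
\]
An increasing coupling then provides no additional binding at all. For the other couplings of Section \ref{sec:covered}, $U_{\rm NMC}/W\le3/5$, an order of magnitude below the value required in Ref.~\cite{Gomes}.

These comparisons treat the cluster as isolated, whereas observations cover a finite aperture. Lensing gives a local test, which does not need \eq{hyp} either. The argument adapts that of Bekenstein and Sanders for scalar-tensor theories \cite{BekSan}; see Ref.~\cite{Lubini} for $f(R)$ gravity.

Light rays are null geodesics of both $g_\mn$ and $\tilde g_\mn$. Contracting \eq{einstein} with a null vector $k^\mu$ removes $\Pi$ exactly:
\begin{equation}
\tilde R_\mn k^\mu k^\nu=\frac{\tau_\mn k^\mu k^\nu}{2\ka\psi}+\frac32\left(k^\mu\partial_\mu\ln\psi\right)^2~.
\end{equation}
Along a ray with impact parameter $d$ and $k^0\approx1$, Eqs.~(\ref{weak}) and (\ref{slow}) then give
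\begin{equation}
\int\tilde R_\mn k^\mu k^\nu\,dl=8\pi G\left[1+O(\ep^{1/2})\right]\int\si\,dl+O(\ep^2/d)~.
\end{equation}
In the thin-lens approximation, the convergence is proportional to this integral \cite{SEF}. Thus the lensing map is the projection of $\si$, for any $f_1$ and $f_2$.

Stationarity is not needed here, provided that \eq{weak} also bounds time derivatives. This settles the question left open in Ref.~\cite{review} about the bullet cluster, within the weak-field regime with $f_2\approx1$. The lensing signal must follow the baryons, and cannot be displaced from them as observed \cite{bullet}.

\section{Conclusions and Outlook}

For isolated stationary weak-field systems obeying \eq{hyp}, a non-minimal coupling raises the virial mass by at most a factor $8/5$, whatever its form and whatever the shape of the system. This limit is approached by exact solutions whose Newtonian limit is linearly stable. The lensing mass is not raised at all. The power-law couplings proposed for galaxies and clusters are covered by these results, and do not supply the missing mass.

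The virial bound does not cover systems whose equilibrium depends on an ambient medium, nor a scalar field that oscillates rapidly in time and carries appreciable energy of its own. It also fails for couplings like that of Section \ref{sec:necessity}, although these leave lensing unchanged. The cosmological applications in Ref.~\cite{review} have not been addressed.

Two questions remain open: the optimal constant when $f_2$ is required to be concave, and the extension of \eq{virial2} to an expanding background.

\begin{thebibliography}{99}

\bibitem{DM} G. Bertone, D. Hooper and J. Silk, {\it Physics Reports} {\bf 405} (2005) 279.

\bibitem{felice} A. De Felice and S. Tsujikawa, {\it Living Reviews in Relativity} {\bf 13} (2010) 3.

\bibitem{Schmidt} F. Schmidt, {\it Physical Review D} {\bf 81} (2010) 103002.

\bibitem{BBHL} O. Bertolami, C. G. B\"ohmer, T. Harko and F. S. N. Lobo, {\it Physical Review D} {\bf 75} (2007) 104016.

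\bibitem{review} O. Bertolami and J. P\'aramos, {\it International Journal of Geometric Methods in Modern Physics} {\bf 11} (2014) 1460003; arXiv:1309.0292.

\bibitem{mimic} O. Bertolami and J. P\'aramos, {\it Journal of Cosmology and Astroparticle Physics} {\bf 1003} (2010) 009.

\bibitem{clusters} O. Bertolami, P. Fraz\~ao and J. P\'aramos, {\it Physical Review D} {\bf 86} (2012) 044034.

\bibitem{Harko} T. Harko, {\it Physical Review D} {\bf 81} (2010) 084050.

\bibitem{profiles} ``Visible and dark matter profiles in a non-minimally coupled model'', arXiv:1703.10033.

\bibitem{Gomes} O. Bertolami and C. Gomes, ``The Layzer-Irvine equation in theories with non-minimal coupling between matter and curvature'', arXiv:1406.5990.

\bibitem{BHL} C. G. B\"ohmer, T. Harko and F. S. N. Lobo, {\it Journal of Cosmology and Astroparticle Physics} {\bf 0803} (2008) 024.

\bibitem{LI} ``The Layzer-Irvine equation: a cosmic tool'', arXiv:2612.35296.

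\bibitem{unified} ``From dark-matter-deficient galaxies toward baryon-consistent clusters: a unified virial analysis of modified gravity'', arXiv:2612.30738.

\bibitem{fluid} O. Bertolami, F. S. N. Lobo and J. P\'aramos, {\it Physical Review D} {\bf 78} (2008) 064036.

\bibitem{Derrick} G. H. Derrick, {\it Journal of Mathematical Physics} {\bf 5} (1964) 1252.

\bibitem{Pohozaev} S. I. Pohozaev, {\it Soviet Mathematics Doklady} {\bf 6} (1965) 1408.

\bibitem{DK} A. D. Dolgov and M. Kawasaki, {\it Physics Letters B} {\bf 573} (2003) 1.

\bibitem{BS} O. Bertolami and M. C. Sequeira, {\it Physical Review D} {\bf 79} (2009) 104010.

\bibitem{Buchdahl64} H. A. Buchdahl, {\it Astrophysical Journal} {\bf 140} (1964) 1512.

\bibitem{Buchdahl59} H. A. Buchdahl, {\it Physical Review} {\bf 115} (1959) 1325.

\bibitem{Plummer} H. C. Plummer, {\it Monthly Notices of the Royal Astronomical Society} {\bf 71} (1911) 460.

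\bibitem{BE} G. Bianchi and H. Egnell, {\it Journal of Functional Analysis} {\bf 100} (1991) 18.

\bibitem{Chandra} S. Chandrasekhar, {\it Astrophysical Journal} {\bf 139} (1964) 664.

\bibitem{RAR} S. S. McGaugh, F. Lelli and J. M. Schombert, {\it Physical Review Letters} {\bf 117} (2016) 201101.

\bibitem{Hernquist} L. Hernquist, {\it Astrophysical Journal} {\bf 356} (1990) 359.

\bibitem{BekSan} J. D. Bekenstein and R. H. Sanders, {\it Astrophysical Journal} {\bf 429} (1994) 480.

\bibitem{Lubini} M. Lubini {\it et al.}, ``Probing the dark matter issue in $f(R)$-gravity via gravitational lensing'', arXiv:1104.2851.

\bibitem{SEF} P. Schneider, J. Ehlers and E. E. Falco, {\it Gravitational Lenses} (Springer, Berlin, 1992).

\bibitem{bullet} D. Clowe {\it et al.}, {\it Astrophysical Journal} {\bf 648} (2006) L109.

\end{thebibliography}
\end{document}
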